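# A support theorem for the critical 2d stochastic heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the support of the critical two-dimensional stochastic heat flow started from a bounded function. For every value of its parameter, the flow follows any continuous path of Radon measures with the right initial value, to any given accuracy, with positive probability. The same holds jointly for the kernels issued from finitely many starting times. In particular, all finite-dimensional distributions of the flow have full support.

## 1 Introduction

### 1.1 Overview

A point lies in the support of a random variable if each of its neighbourhoods has positive probability. Stroock and Varadhan [SV] described the support of a diffusion by replacing the noise with smooth controls. Their theorem was extended to one-dimensional parabolic SPDEs in [BMS], and to singular SPDEs by Chouk and Friz [CF] and by Hairer and Schönbauer [HS]. All these equations are subcritical. The basic example of a *critical* equation, which these theories do not cover, is
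$$\partial_tu=\tfrac12\Delta u+\beta u\xi\qquad\text{on }\mathbb R^2,$$
where $\xi$ is space-time white noise.

Following Bertini and Cancrini [BC], one mollifies $\xi$ in space at scale $\epsilon$ and takes $\beta^2=2\pi/\log(1/\epsilon)+\mathrm{const}/\log^2(1/\epsilon)$. The fundamental solutions then converge to a family of random measures $Z_{s,t}(dx,dy)$, the *critical 2d stochastic heat flow* (SHF). It was constructed from directed polymers by Caravenna, Sun and Zygouras [CSZ1], and as the limit above by Tsai [Ts]. It depends on a parameter $\theta\in\mathbb R$, which we fix.

The measures produced by the SHF are singular [CSZ2]. They give positive mass to every ball [CT, Na], and the fluctuations of the mass of a small ball are described in [GT2]. To our knowledge the support has not been identified, even at a fixed time. The usual tool is missing, because the SHF is a black noise [GT1] and has no driving white noise that could be shifted.

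Let $\mathcal M(\mathbb R^d)$ be the space of non-negative Radon measures with the vague topology. Path spaces carry the topology of locally uniform convergence. The solution started from $\varphi$ at time $s$ is $\varphi Z_{s,t}=\int\varphi(x)Z_{s,t}(dx,\cdot)$.

**Theorem 1.1.** *Let $\varphi\ge0$ be bounded, measurable and not almost everywhere zero. The support of $(\varphi Z_{0,t})_{t\ge0}$ in $C([0,\infty),\mathcal M(\mathbb R^2))$ is the set of all paths $f$ with $f_0=\varphi\,dx$.*

This includes flat initial data. The result extends to the kernels themselves.

**Theorem 1.2.** *Let $s_1<\dots<s_n$. The support of $(Z_{s_i,\cdot})_{i\le n}$ in $\prod_iC([s_i,\infty),\mathcal M(\mathbb R^4))$ is the set of all $(F^i)_{i\le n}$ with $F^i_{s_i}=\delta_x(dy)\,dx$ for every $i$.*

Interpolating linearly between prescribed measures gives the following.

**Corollary 1.3.** *For $t_0<\dots<t_n$, the family $(Z_{t_i,t_j})_{i<j}$ has full support in $\mathcal M(\mathbb R^4)^{n(n+1)/2}$.*

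For example, $Z_{0,1}$, $Z_{1,2}$ and $Z_{0,2}$ can be close to three arbitrary measures, although the first two determine the third. We do not treat uniformity over a continuum of starting times; see Section 6.

Both theorems come from two propositions, for which we fix the following data.

- Finitely many *sources* $(s_a,\varphi_a)$, with $\varphi_a$ as in Theorem 1.1. We require $\varphi_a\varphi_b=0$ a.e. if $a\ne b$ and $s_a=s_b$.
- A time $T>\max s_a$, and *targets* $f^a\in C([s_a,T],\mathcal M(\mathbb R^2))$ with $f^a_{s_a}=\varphi_a\,dx$.
- A finite set $\Psi\subset C_c^\infty(\mathbb R^2)$ and a number $\eta>0$.

For a family of paths $u=(u^a)$, put
$$\operatorname{dist}(u,f)=\max_a\max_{\psi\in\Psi}\sup_{s_a\le t\le T}|u^a_t(\psi)-f^a_t(\psi)|.$$
A *kick scheme* consists of times $t_0<\dots<t_n=T$, which include all $s_a$, and bounded measurable functions $m_0,\dots,m_{n-1}\ge0$ on $\mathbb R^2$. The *kicked solution* $u^a$ starts from $\varphi_a$ at time $s_a$. It is multiplied by $m_j$ at each time $t_j\in[s_a,T)$, and evolves by the SHF in between. We take it to be right-continuous.

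**Proposition 1.4.** *If the kicked solutions of some deterministic kick scheme satisfy $\operatorname{dist}(u,f)<\eta$ with positive probability, then so do the solutions $u^a_t=\varphi_aZ_{s_a,t}$.*

**Proposition 1.5.** *There is a deterministic kick scheme whose kicked solutions satisfy $\operatorname{dist}(u,f)<\eta$ with positive probability.*

### 1.2 Strategy

In the mollified equation, adding a potential $V$ amounts to shifting the noise by $V/\beta$. The entropy of this shift is of order $\log(1/\epsilon)$, so it does not survive the limit. A second obstacle is that composing singular kernels is not a continuous operation.

Tran and Yuan [TY] met a similar discontinuity in their support theorem for SLE, and we use their idea. They cut time into short intervals and impose one condition on each, with a tolerance that depends on what happens on the other intervals. Completed intervals are controlled precisely, and the current one only crudely. Independence of the increments then gives positive probability, however small the tolerances are.

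We use intervals of two kinds. On *free* intervals the flow is asked to behave typically, given its current state. These are separated by much shorter *windows*, on which the flow is asked to imitate a kick. The accuracy of the windows is chosen last, once the event on all the free intervals is fixed.

To imitate a kick, we divide a window into $N$ strips of length $h=N^{-5/4}$. We tilt each strip by a truncated linear functional of the flow, which changes its mean kernel by a potential of order $1/N$. Similar changes of measure are familiar from the fractional moment method for polymers [La].

The tilt may also increase the covariance of each strip by ten percent. Over a time of order one, that would make the model supercritical. A window, however, spans only four fifths of the logarithmic range of scales between $h$ and $1$. Since $\frac{11}{10}\cdot\frac45<1$, the fluctuations in the window still vanish.

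With kicks available, we represent each target by finitely many particles and confine each particle to a small moving ball. On the scale of these balls the flow is nearly deterministic and quickly forgets its input. This lets us control the different sources separately.

### 1.3 Organization of the paper

Section 2 collects definitions and basic estimates. Section 3 proves the deterministic bound behind the inequality $\frac{11}{10}\cdot\frac45<1$. Proposition 1.4 is proved in Section 4. Proposition 1.5 and the theorems are proved in Section 5. Section 6 contains a remark and open questions.

## 2 Definitions and properties

**The flow.** Let $p_t$ and $P_t$ be the kernel and semigroup of $\frac12\Delta$, and let $\mathbf P_t=P_t\otimes P_t$. Let $S$ be restriction to the diagonal, $S\Phi(z)=\Phi(z,z)$. Put $W_{s,t}=Z_{s,t}-P_{t-s}$ and
$$G(t)=\int_0^\infty\frac{e^{\theta v}t^{v-1}}{\Gamma(v)}\,dv,\qquad \bar G(t)=\int_0^tG=\int_0^\infty\frac{e^{\theta v}t^{v}}{\Gamma(v+1)}\,dv .$$
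As $t\to0$ we have $\bar G(t)\sim1/\log(1/t)$, and $tG(t)$ decreases to $0$. We use the following known facts.

**(Z1)** [Ts] The process $(Z_{s,t})_{s\le t}$ is continuous in $\mathcal M(\mathbb R^4)$ and stationary in time, and $Z_{s,s}=\delta_x(dy)\,dx$. Its restrictions to non-overlapping time intervals are independent.

**(Z2)** [CM, Ts] For $s<r<t$ and $f,g\in C_c$, as $\delta\to0$,
$$\iint Z_{s,r}(f,dy)\,p_\delta(y-y')\,Z_{r,t}(dy',g)\to Z_{s,t}(f,g)\quad\text{in probability.}$$

**(Z3)** [BC, GQT, Ts] We have $\mathbb EZ_{0,t}=P_t$, and $\mathbb E[W_{0,t}\otimes W_{0,t}]$ is the kernel of
$$\mathbf C_t=4\pi\iint_{s,s'>0,\ s+s'<t}G(t-s-s')\,\mathbf P_sS^*P_{(t-s-s')/2}S\,\mathbf P_{s'}\,ds\,ds'.\tag{2.1}$$

**(Z4)** [Ts, GQT] With a compactly supported mollifier, the fundamental solutions $Z^\epsilon$ of the mollified equation converge in law to $Z$. For $p<\infty$, $t\le1$ and non-negative $f,g\in L^2$,
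$$\limsup_{\epsilon\to0}\|Z^\epsilon_{0,t}(f,g)\|_{L^p(\Omega)}\le C_p\|f\|_2\|g\|_2 .$$

**Weighted norms.** Test functions lie in $H=L^2(e^{2|x|}dx)$. Its dual $H'=L^2(e^{-2|x|}dx)$ contains the bounded functions. Kernels act on $H$ from the left and on $H'$ from the right. We regard $S$ as mapping functions in $H\otimes H$ to $L^2(e^{4|z|}dz)$.

Young's inequality, the identity $p_t^2=p_{t/2}/(4\pi t)$ and a $TT^*$ argument give, for $t\le1$,
$$\|P_t\|\le1+C\sqrt t,\qquad\|S\mathbf P_tS^*\|\le\frac{1+C\sqrt t}{4\pi t},\qquad\|S\mathbf P_t\|+\|\mathbf P_tS^*\|\le\frac C{\sqrt t}.\tag{2.2}$$
The first bound holds for both one-particle weights. Inserting (2.2) into (2.1) gives $\|\mathbf C_t\|\le C\bar G(t)$.

**States.** A *state* is a bounded linear map $u:H\to L^2(\Omega)$ whose second moment $\mathbb E[u\otimes u]$ is given by an element of $H'\otimes H'$. We put
$$\|u\|=\|\mathbb E[u\otimes u]\|_{H'\otimes H'}^{1/2}.$$
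This is the Schatten 4-norm of $u$, so it has the following properties.

- It dominates the operator norm.
- It is monotone in the quadratic form $\mathbb E[u\otimes u]$.
- If $B_n\to B$ strongly on $H'$, then $\|uB_n-uB\|\to0$.

Elements of $H'$ are deterministic states. Non-negative states are random Radon measures.

Let $u$ be measurable with respect to a $\sigma$-field $\mathcal G$ that is independent of the flow on $[s,t]$. Define
$$uZ_{s,t}(g)=\lim_{n\to\infty}\sum_Q|Q|^{-1}u(1_Q)\,Z_{s,t}(1_Q,g),$$
where $Q$ runs over the dyadic squares of side $2^{-n}$ in $[-n,n]^2$. The corresponding averaging operators tend strongly to the identity, and $\mathbf P_{t-s}+\mathbf C_{t-s}$ is bounded. Hence the limit exists in the state norm, and it preserves positivity. It satisfies
$$\mathbb E[uZ_{s,t}\mid\mathcal G]=uP_{t-s},\qquad\mathbb E[uW_{s,t}\otimes uW_{s,t}\mid\mathcal G]=(u\otimes u)\mathbf C_{t-s}.\tag{2.3}$$
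In particular $\|uZ_{s,t}\|\le C\|u\|$ for bounded $t-s$, and $\|uZ_{s,s+h}-u\|\to0$ as $h\to0$. Since $\|uP_\delta-u\|\to0$, (Z2) and a density argument give $(uZ_{s,r})Z_{r,t}=uZ_{s,t}$. Multiplication by a bounded measurable function maps states to states, so kicked solutions are well defined.

**Lemma 2.1.** *Let $u$ and $\mathcal G$ be as above, with $s=0$, and let $\psi\in C_c^\infty$ and $h\le1$. Then $t\mapsto uZ_{0,t}(\psi)$ has a continuous version. Put $D_h=\sup_{t\le h}|uZ_{0,t}(\psi)-u(\psi)|$. With constants depending on $\psi$ and $T$:*

*(a) $\mathbb E\sup_{t\le T}uZ_{0,t}(\psi)^2\le C\|u\|^2$.*

*(b) $\mathbb ED_h^2\le C\,\mathbb E[uW_{0,h}(\psi)^2]+Ch^2\|u\|^2$.*

*(c) If $u$ is a finite non-negative measure, then*
$$\mathbb P(D_h>x\mid\mathcal G)\le Cx^{-1}\big(\mathbb E[uW_{0,h}(\psi)^2\mid\mathcal G]^{1/2}+h\,u(1)\big).$$

*Proof.* Suppose first that $u$ is a finite random linear combination of functions in $C_c$. By (Z1) and (2.3),
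$$M_t=uZ_{0,t}(\psi)-u(\psi)-\tfrac12\int_0^tuZ_{0,r}(\Delta\psi)\,dr$$
is a continuous martingale. Doob's inequality gives (a). Such states are dense, so (a) and the continuity extend to all states.

Next,
$$M_h=uW_{0,h}(\psi)+u(P_h\psi-\psi)-\tfrac12\int_0^huZ_{0,r}(\Delta\psi)\,dr .$$
The last two terms have $L^2$ norm at most $Ch\|u\|$. In case (c) they also have conditional $L^1$ norm at most $Ch\,u(1)$. Doob's $L^2$ and weak $L^1$ inequalities give (b) and (c). ∎

**Lemma 2.2.** *Let $V,\chi\in C_c$ be bounded by a fixed constant and supported in a fixed ball. For $2\le p<\infty$ and $h\le1$, we have $\|W_{0,h}(V,\chi)\|_{L^p(\Omega)}\le C_ph^{1/4}$.*

*Proof.* By (Z4) and Fatou's lemma, it suffices to prove the bound for $Z^\epsilon_{0,h}-P_h$ as $\epsilon\to0$. Put $r=h^{1/4}$, and cover the ball by $O(r^{-2})$ squares $Q$ of a grid of side $r$. In the Feynman–Kac formula for $Z^\epsilon_{0,h}(V,\chi)$, let $R_Q$ be the contribution of the paths that start in $Q$ and stay within distance $r$ of their starting point. Let $R'$ be the contribution of all other paths.

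The Feynman–Kac weights have mean one, so $\mathbb E|R'|\le Ce^{-c/\sqrt h}$. By (Z4), $\|R'\|_{L^{2p}}\le C$. Interpolation gives $\|R'\|_{L^p}\le Ch$.

Since $|R_Q|\le CZ^\epsilon_{0,h}(1_Q,1_{3Q})$, (Z4) also gives $\|R_Q\|_{L^p}\le Cr^2$. For small $\epsilon$, the $R_Q$ are independent when $Q$ ranges over one residue class of the grid modulo $4$. Apply the Marcinkiewicz–Zygmund inequality to each of the $16$ classes. This gives $\|\sum_Q(R_Q-\mathbb ER_Q)\|_{L^p}\le Cr^{-1}r^2=Ch^{1/4}$. ∎

## 3 Increasing the covariance. A deterministic estimate

The next lemma shows that, over the length of a window, a slightly increased covariance is still negligible. We expand in successive pair interactions, as in [GQT, CSZ1].

**Lemma 3.1.** *Let $h=N^{-5/4}$ and $\mathbf A=\mathbf P_h+\frac{11}{10}\mathbf C_h$. For large $N$,*
$$\max_{k\le N}\|\mathbf A^k-\mathbf P_h^k\|\le C(\log N)^{-1/2}.$$

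*Proof.* Expand $\mathbf A^k$. A term with $n\ge1$ factors $\mathbf C_h$ is specified by the numbers $i_0,\dots,i_n\ge0$ of factors $\mathbf P_h$ before, between and after them. These numbers add up to $k-n$.

Insert (2.1) for the $l$-th factor, with variables $s_l,s_l'$. Put $\omega=1+C\sqrt{Nh}$, which tends to $1$. By (2.2), the norm of the term is at most
$$C\int(i_0h+s_1)^{-1/2}(s_n'+i_nh)^{-1/2}\prod_{l=1}^{n-1}\frac1{s_l'+i_lh+s_{l+1}}\ \prod_{l=1}^n\tfrac{11}{10}\omega^2G(h-s_l-s_l')\,ds_l\,ds_l' .$$

First fix $i_1,\dots,i_{n-1}$ and sum over $i_0$, which determines $i_n$. We have $ih+s\ge(i+1)s$ for $s\le h$, and $\sum_{i+i'=\text{const}}(i+1)^{-1/2}(i'+1)^{-1/2}\le\pi$. So the first two factors contribute at most $\pi(s_1s_n')^{-1/2}$.

Next put $L=1+\log N$ and $w(s)=s^{-1/2}+\sqrt{L/h}$. Then
$$\sum_{i=0}^N\frac1{s'+ih+s}\le\frac1{s+s'}+\frac Lh\le w(s')w(s).$$
Use this for each of $i_1,\dots,i_{n-1}$, and bound $(s_n')^{-1/2}$ by $w(s_n')$. The integral now factorises over $l$. For $\ell\le h$,
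$$\int_0^\ell w(s)w(\ell-s)\,ds\le L+4\sqrt L+\pi,\qquad\int_0^\ell s^{-1/2}w(\ell-s)\,ds\le2\sqrt L+\pi .$$
Hence the factor $l=1$ is at most $C\bar G(h)\sqrt L\le CL^{-1/2}$. Every other factor is at most
$$\tfrac{11}{10}\,\omega^2\,\bar G(h)\,(L+4\sqrt L+\pi),$$
which tends to $\frac{11}{10}\cdot\frac45<1$. Summing the geometric series over $n$ finishes the proof. ∎

## 4 Imitating kicks: proof of Proposition 1.4

We begin with a single smooth kick.

**Lemma 4.1.** *Let $m=1+\zeta$ with $\zeta\in C_c^\infty$ and $\inf m>0$, and let $h=N^{-5/4}$. There are bounded probability densities $\rho_N$, depending only on the flow on $[0,Nh]$, with the following property.*

*Let the flow on $[0,Nh]$ have law $\rho_N\cdot\mathbb P$, and let it be independent of a pair of states $(u,u^N)$. Suppose that the law of $u$ does not depend on $N$, and that $\|u^N-u\|\to0$. Then $\|u^NZ_{0,Nh}-um\|\to0$. Moreover, for each $\psi\in C_c^\infty$,*
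$$\sup_{t\le Nh}\Big|u^NZ_{0,t}(\psi)-u(\psi)-\frac t{Nh}\,u(\zeta\psi)\Big|\to0\quad\text{in probability.}\tag{4.1}$$

*Proof.* **The tilt.** Put $m^{(k)}=1+k\zeta/N$ and $V_k=\zeta/m^{(k-1)}$, so that $m^{(k)}=m^{(k-1)}(1+V_k/N)$. The $V_k$ have a common compact support and uniformly bounded derivatives. Fix $\chi\in C_c^\infty$ equal to $1$ near that support.

Write $Z_k$ and $W_k$ for $Z$ and $W$ on the $k$-th strip $[(k-1)h,kh]$. Define
$$b_h=4\pi\int_0^h(h-v)G(v)\,dv\ \ge\ \frac{ch}{\log(1/h)},\qquad X_k=\frac{W_k(V_k,\chi)}{Nb_h}.$$
Let $Y_k$ be $X_k1_{\{|X_k|\le1/20\}}$ minus its mean. Then $|Y_k|\le\frac1{10}$, and we set $\rho_N=\prod_{k\le N}(1+Y_k)$. The strips remain independent under the tilted law. We write $\tilde{\mathbb E}$ for expectation under that law, and state norms are taken under it.

By Lemma 2.2, $\|X_k\|_{L^p(\mathbb P)}\le C_ph^{1/20}\log(1/h)$. Taking $p$ large gives
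$$\|Y_k-X_k\|_{L^2(\mathbb P)}=O(N^{-2}).\tag{4.2}$$

**The mean.** Let $q_k=\tilde{\mathbb E}Z_k=P_h+\mathbb E[Y_kW_k]$. By (4.2), Cauchy–Schwarz and (2.1), in operator norm,
$$q_k=P_h+N^{-1}D_k+O(N^{-2}),$$
where
$$D_k=\frac{4\pi}{b_h}\iint_{s+s'<h}G(h-s-s')\,P_s\,[P_sV_k]\,P_{(h-s-s')/2}\,[P_{s'}\chi]\,P_{s'}\,ds\,ds' .$$
Square brackets denote multiplication operators. By the choice of $b_h$, this is an average with respect to a probability measure. Therefore $\|D_k\|\le C$.

Since $h=o(1/N)$, it also follows that, for $g\in C_c^\infty$,
$$q_kg=g+N^{-1}V_kg+o(1/N)\quad\text{in }H,\tag{4.3}$$
and likewise for $gq_k$ in $H'$. The error is uniform in $k$, and uniform over functions $g$ with a common support and common bounds on their derivatives.

We have $\|P_h^i\|\le2$ for $i\le N$, and $\|q_k-P_h\|\le C/N$. Expanding the product shows that $\|q_i\cdots q_k\|\le C$. A telescoping sum and (4.3) now give $\max_k\|gq_1\cdots q_k-gm^{(k)}\|_{H'}\to0$ for $g\in C_c^\infty$. By density,
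$$\max_{k\le N}\|u^Nq_1\cdots q_k-um^{(k)}\|\to0.\tag{4.4}$$

**The fluctuations.** Let $u_k=u^NZ_{0,kh}$ and $U_k=\tilde{\mathbb E}[u_k\otimes u_k]$. Given the past, $u_k(g)$ has tilted mean $u_{k-1}(q_kg)$. Its tilted conditional variance is at most the tilted conditional mean of $u_{k-1}W_k(g)^2$. Since $1+Y_k\le\frac{11}{10}$, (2.3) gives
$$U_k\le U_{k-1}\mathbf A_k\quad\text{as quadratic forms},\qquad\text{where }\mathbf A_k=q_k\otimes q_k+\tfrac{11}{10}\mathbf C_h .$$
The kernel $\mathbf A_k(g\otimes g)$ is positive semidefinite, so this inequality can be iterated. Thus $U_k\le U_0\mathbf A_1\cdots\mathbf A_k$.

Write $q_k\otimes q_k=\mathbf P_h+\mathbf E_k$, so that $\mathbf A_k=\mathbf A+\mathbf E_k$ and $\|\mathbf E_k\|\le C/N$. Expand both $\mathbf A_1\cdots\mathbf A_k$ and $(q_1\cdots q_k)^{\otimes2}$ in the $\mathbf E_i$. There are at most $N^n/n!$ terms containing $n$ of them. By Lemma 3.1, corresponding terms differ by at most $C(n+1)(2C/N)^n(\log N)^{-1/2}$. The two products therefore differ by $O((\log N)^{-1/2})$ in norm.

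The second moment of $u_k-u^Nq_1\cdots q_k$ equals $U_k-U_0(q_1\cdots q_k)^{\otimes2}$, so it tends to zero uniformly in $k$. With (4.4), we obtain
$$\max_{k\le N}\|u_k-um^{(k)}\|\to0.\tag{4.5}$$
The case $k=N$ is the first assertion.

**Intermediate times.** Let $\Theta_k=u_k(\psi)-u(m^{(k)}\psi)$. By (4.3),
$$\Theta_k-\Theta_{k-1}=\xi_k+N^{-1}(u_{k-1}-um^{(k-1)})(V_k\psi)+o(1/N)\quad\text{in }L^2,$$
where the $\xi_k=u_{k-1}(Z_k-q_k)(\psi)$ are martingale differences under the tilted law. By (4.5), the $L^2$ norms of the other terms add up to $o(1)$, and $\Theta_0,\Theta_N\to0$ in $L^2$. Hence $\sum_k\tilde{\mathbb E}\xi_k^2\to0$. Doob's inequality gives $\max_k|\Theta_k|\to0$ in $L^2$.

It remains to look inside the strips. The density on each strip lies between $\frac9{10}$ and $\frac{11}{10}$. Apply Lemma 2.1(b) with the $k$-th strip untilted, and use that the variance minimises the mean square deviation. This gives
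$$\tilde{\mathbb E}\sup_{(k-1)h\le t\le kh}|u^NZ_{0,t}(\psi)-u_{k-1}(\psi)|^2\le C\,\tilde{\mathbb E}\xi_k^2+Ch^2 .$$
The sum over $k$ tends to zero, which proves (4.1). ∎

*Proof of Proposition 1.4.* Each $m_j$ is a bounded a.e. limit of functions as in Lemma 4.1. The multiplication operators then converge strongly on $H'$. By induction over $j$ and Lemma 2.1(a), the kicked solutions tested against $\Psi$ converge uniformly in time, in $L^2$. So we may assume that every $m_j$ has the form required in Lemma 4.1.

Choose $\eta'<\eta$ such that $\operatorname{dist}(u,f)\le\eta'$ with positive probability. The remaining tolerance $\eta-\eta'$ will determine $N$.

On each window $[t_j,t_j+Nh]$, tilt the flow by the density of Lemma 4.1 for $m_j$. The resulting law $\tilde{\mathbb P}$ is absolutely continuous with respect to $\mathbb P$. Let $\tilde u^a_t=\varphi_aZ_{s_a,t}$ under $\tilde{\mathbb P}$.

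The kicked solutions $u^a$ are compositions of independent pieces. We realise them on the same space, using the same flow outside the windows and fresh untilted copies of the flow on the windows.

We claim that $\|\tilde u^a_{t_j}-u^a_{t_j-}\|\to0$ as $N\to\infty$, where $u^a_{s_a-}=\varphi_a$. This is trivial at $t_j=s_a$. Suppose it holds at $t_j$. By Lemma 4.1, $\|\tilde u^a_{t_j+Nh}-u^a_{t_j}\|\to0$. Also $\|u^a_{t_j+Nh}-u^a_{t_j}\|\to0$. From time $t_j+Nh$ until $t_{j+1}$ both states evolve by the same flow, so the claim holds at $t_{j+1}$.

By Lemma 2.1(a), $\tilde u^a(\psi)-u^a(\psi)\to0$ in probability, uniformly outside the windows. By (4.1), inside the $j$-th window $\tilde u^a(\psi)$ is uniformly close to the linear interpolation between $u^a_{t_j-}(\psi)$ and $u^a_{t_j}(\psi)$. On the event $\operatorname{dist}(u,f)\le\eta'$, both of these values are within $\eta'$ of $f^a_{t_j}(\psi)$. The targets are continuous, so
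$$\liminf_{N\to\infty}\tilde{\mathbb P}\big(\operatorname{dist}(\tilde u,f)<\eta\big)\ge\mathbb P\big(\operatorname{dist}(u,f)\le\eta'\big)>0 .$$
For large $N$, absolute continuity finishes the proof. ∎

## 5 Proof of the support theorem

### 5.1 Particles

Call $x$ *good for $a$* if it is a Lebesgue point of every $\varphi_b$, if $\varphi_a(x)>0$, and if $\varphi_b(x)=0$ for all $b\ne a$ with $s_b=s_a$. Almost every point of $\{\varphi_a>0\}$ is good for $a$.

**Lemma 5.1.** *There are finitely many particles $\alpha$, each with a source $a(\alpha)$, a Lipschitz path $\pi_\alpha$ and a continuous mass $c_\alpha>0$, both defined on $[s_{a(\alpha)},T]$, such that:*

*(i) $\pi_\alpha(s_{a(\alpha)})$ is good for $a(\alpha)$;*

*(ii) for some $d>0$, distinct particles are at distance at least $d$ whenever both are defined;*

*(iii) the paths $\hat f^a_t=\sum_{a(\alpha)=a}c_\alpha(t)\delta_{\pi_\alpha(t)}$ satisfy $\operatorname{dist}(\hat f,f)<\eta/2$.*

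*Proof.* Take finitely many continuous functions $\chi_i\ge0$ with small supports, which add up to $1$ on the supports of all $\psi\in\Psi$. For any points $y_i$ with $\chi_i(y_i)>0$, the measures $\sum_if^a_t(\chi_i)\delta_{y_i}$ approximate $f^a_t$ on $\Psi$, uniformly in $t$. Assign one particle to each pair $(a,i)$, with mass $f^a_t(\chi_i)$ plus a small positive constant.

If $\int\chi_i\varphi_a>0$, choose $y_i$ to be a density point of the set of good points, and let the particle stay there. Otherwise $f^a_t(\chi_i)$ is small for $t$ near $s_a$. In that case start the particle at any density point of the good set, and move it linearly to $y_i$ during that short time. This gives (i) and (iii).

Now translate each path by a small vector $z_\alpha$. Properties (i) and (iii) persist for a set of $(z_\alpha)$ of positive measure. Two translated paths meet only if $z_\alpha-z_{\alpha'}$ lies in the range of the Lipschitz curve $\pi_{\alpha'}-\pi_\alpha$, which is a null set. So (ii) can also be arranged. ∎

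### 5.2 One free interval

Let $\tau>0$ be small, let $\kappa\in(0,\frac12)$, and put $r=\kappa\sqrt\tau$. For a signed measure $\nu$, define the energy norm by
$$[\![\nu]\!]^2=\int_0^{2\tau}\|\nu P_s\|_2^2\,ds=\iint\mathcal K(x-x')\,\nu(dx)\nu(dx'),\qquad\mathcal K=\int_0^{2\tau}p_{2s}\,ds .$$
Non-negative states with compact support have finite energy almost surely.

Let $e$ be the uniform probability measure on a ball of radius $r$, and let $\Lambda=1+[\![e]\!]$. By scaling, $\Lambda$ does not depend on $\tau$, and $\Lambda^2\le C\log(1/\kappa)$. Since $\mathcal K\ge0$, we have $[\![ge]\!]\le\Lambda\|g\|_\infty$ for bounded $g$.

Since $\hat{\mathcal K}(\xi)\ge c(\tau^{-1}+|\xi|^2)^{-1}$, we also have
$$|\nu(g)|\le C[\![\nu]\!]\big(\tau^{-1}\|g\|_2^2+\|\nabla g\|_2^2\big)^{1/2}.\tag{5.1}$$
Taking $g$ to be a cutoff function shows that $|\nu(1)|\le C[\![\nu]\!]$ if $\nu$ is carried by a ball of radius $r$.

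In the next lemma, $h\in[\tau,2\tau]$ and $Z=Z_{0,h}=P_h+W$. The measure $\nu$ is a difference of compactly supported non-negative states, independent of $Z$. We write $\mathbb E'$ for the conditional expectation given $\nu$.

**Lemma 5.2.** *There are numbers $v_\tau\to0$ as $\tau\to0$ for which the following hold.*

*(a) For bounded $\psi$ and bounded Borel sets $D$,*
$$\mathbb E'[\nu W(\psi)^2]\le v_\tau\|\psi\|_\infty^2[\![\nu]\!]^2,\qquad\mathbb E'[\![1_D\,\nu W]\!]^2\le v_\tau[\![\nu]\!]^2 .$$

*(b) If $\nu\ge0$ is carried by a ball $B$, and $B'$ is a ball at distance at least $d/2$ from $B$, then $\mathbb E'[\![1_{B'}\nu Z]\!]^2\le Ce^{-c/\tau}[\![\nu]\!]^2$.*

*(c) Let $B,B'$ be balls of radius $r$ whose centres are within distance $r$. Let $e'$ be the uniform probability measure on $B'$, and put $z=p_h(0)|B'|\asymp\kappa^2$. For $\nu$ carried by $B$, define $R\nu$ by*
$$z^{-1}1_{B'}\,\nu Z=\nu(1)e'+R\nu .$$
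*Then $\mathbb E'[\![R\nu]\!]^2\le\delta^2[\![\nu]\!]^2$, where $\delta=C\kappa^2\Lambda+C\kappa^{-2}\sqrt{v_\tau}$.*

*Proof.* (a) Both quantities have the form $(\nu\otimes\nu)\mathbf C_h\Phi$. In the first case $|S\mathbf P_{s'}\Phi|\le\|\psi\|_\infty^2$. In the second case $\Phi(y,y')=1_D(y)1_D(y')\mathcal K(y-y')$, and
$$S\mathbf P_{s'}\Phi\le\int_0^{2\tau}p_{2s+2s'}(0)\,ds\le\log(1+2\tau/s').$$
Put $\phi(s')=1+\log(1+2\tau/s')$. By (2.1), it suffices to bound
$$\int_0^hG(v)\int_0^{h-v}\|\nu P_s\|_2^2\,\phi(h-v-s)\,ds\,dv .$$
In the inner integral, the first factor decreases in $s$ and the second increases. By Chebyshev's integral inequality, the inner integral is at most $C[\![\nu]\!]^2\phi(h-v)$. Splitting the outer integral at $h/2$, we get the bound $C(\bar G(h)+hG(h))[\![\nu]\!]^2$. This proves (a).

(b) By (2.1), the kernel of $\mathbf P_h+\mathbf C_h$ is the product of two factors. One is $p_{h/2}\big(\frac{y+y'}2-\frac{x+x'}2\big)$, and the other is a non-negative function of $x-x'$ and $y-y'$. If $x,x'\in B$ and $y,y'\in B'$, the midpoint moves by at least $d/2$. Therefore
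$$\mathbb E'[\![1_{B'}\nu Z]\!]^2\le e^{-c/\tau}\,\mathbb E'[\![\nu Z]\!]^2 .$$
By (a) and monotone convergence, the last expectation is at most $(1+v_\tau)[\![\nu]\!]^2$.

(c) The density of $z^{-1}1_{B'}\nu P_h$ with respect to $e'$, at a point $y$, is $\nu(1)+\nu(g_y)$. Here $g_y$ is $e^{-|y-\cdot|^2/2h}-1$ multiplied by a smooth cutoff that equals $1$ on $B$ and vanishes outside $2B$. We have $|g_y|\le C\kappa^2$ and $|\nabla g_y|\le C\kappa^2/r$. So (5.1) gives $|\nu(g_y)|\le C\kappa^2[\![\nu]\!]$, and this part of $R\nu$ has norm at most $C\kappa^2\Lambda[\![\nu]\!]$. The remaining part is $z^{-1}1_{B'}\nu W$, which is covered by (a). ∎

### 5.3 Proof of Proposition 1.5

Fix the particles of Lemma 5.1. We will choose $\kappa$ small, and then let $\tau\to0$. All terms $o(1)$ refer to this limit and are deterministic.

Choose times $\min s_a=t_0<\dots<t_n=T$ that include all $s_a$ and satisfy $\tau\le t_{j+1}-t_j\le2\tau$. Particle $\alpha$ is *born* at time $s_{a(\alpha)}$ and is *alive* from then on. Let $B_{\alpha,j}$ be the ball of radius $r$ around $\pi_\alpha(t_j)$. For small $\tau$, Lemma 5.2(c) applies to $B_{\alpha,j}$ and $B_{\alpha,j+1}$. Lemma 5.2(b) applies to $B_{\alpha',j}$ and $B_{\alpha,j+1}$ when $\alpha'\ne\alpha$.

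We use the kicks
$$m_j=\sum_{\alpha\text{ alive at }t_j}\gamma_{\alpha,j}1_{B_{\alpha,j}} .$$
For now, the gains $\gamma_{\alpha,j}>0$ may depend on the flow up to time $t_j$.

**The quantities to be controlled.** Consider the part of $u^{a(\alpha)}_{t_j}$ that has been in the ball of $\alpha$ at every kick since its birth. Choose $\gamma_{\alpha,j}$ so that this part has mass $c_\alpha(t_j)$, and write it as $c_\alpha(t_j)\mu_{\alpha,j}$. Define measures $\sigma^a_{\alpha,j}\ge0$ by
$$1_{B_{\alpha,j}}u^a_{t_j}=c_\alpha(t_j)\big(1_{\{a=a(\alpha)\}}\mu_{\alpha,j}+\sigma^a_{\alpha,j}\big).\tag{5.2}$$
We set $u^a=0$ before time $s_a$. The measure $\sigma^a_{\alpha,j}$ is the unwanted mass that source $a$ has left in the ball. We measure it by
$$\mathcal N_{\alpha,j}(\sigma)=|\sigma(1)|+[\![\sigma-\sigma(1)\mu_{\alpha,j}]\!].$$

By Lemma 5.1(i), there is a constant $K\ge2$, depending only on the sources and particles, such that $[\![\mu_{\alpha,j}]\!]\le K\Lambda$ at the birth of $\alpha$ when $\tau$ is small. We show that, with positive probability, for all $j$, $\alpha$ and $a$,
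$$[\![\mu_{\alpha,j}]\!]\le K\Lambda,\qquad\mathcal N_{\alpha,j}(\sigma^a_{\alpha,j})\le o(1).\tag{5.3}$$
When the first bound holds, measures $\sigma$ on $B_{\alpha,j}$ satisfy
$$[\![\sigma]\!]\le K\Lambda\,\mathcal N_{\alpha,j}(\sigma),\qquad\mathcal N_{\alpha,j}(\sigma)\le CK\Lambda[\![\sigma]\!].\tag{5.4}$$

**The condition on one interval.** Suppose that at time $t_j$ the first bound in (5.3) holds, and that all $\mathcal N_{\alpha,j}(\sigma^a_{\alpha,j})\le1$. Let $E_j$ be the event that the following hold for the flow on $[t_j,t_{j+1}]$.

1. For each living $\alpha$, we have $[\![R\nu]\!]\le\sqrt\delta\,[\![\nu]\!]$ for $\nu=\mu_{\alpha,j}$ and for each $\nu=\sigma^a_{\alpha,j}-\sigma^a_{\alpha,j}(1)\mu_{\alpha,j}$. Here $R$ refers to the balls $B_{\alpha,j}$ and $B_{\alpha,j+1}$.
2. For all $a$ and $\alpha'\ne\alpha$, we have $[\![1_{B_{\alpha,j+1}}\big((1_{B_{\alpha',j}}u^a_{t_j})Z_{t_j,t_{j+1}}\big)]\!]\le\tau^3$.
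3. For all $a$, all $\psi\in\Psi$ and $t\in[t_j,t_{j+1}]$, we have $|u^a_{t_j}Z_{t_j,t}(\psi)-u^a_{t_j}(\psi)|\le\eta/4$.

The number of conditions does not depend on $\kappa$ or $\tau$. The measures (5.2) have bounded mass and norm at most $CK\Lambda$. By Lemma 5.2(c), each condition in item 1 fails with conditional probability at most $\delta$. By Lemma 5.2(a), (b) and Lemma 2.1(c), the other conditions fail with conditional probability $o(1)$.

Since $\kappa^2\Lambda^3\to0$ as $\kappa\to0$, we can fix $\kappa$ so that $K\Lambda\sqrt\delta$ is as small as we wish for all small $\tau$. In particular, $E_j$ has conditional probability at least $\frac12$ given the past.

**The induction step.** Work on $E_j$. Fix a particle $\alpha$ alive at $t_j$, drop the indices, and use primes for time $t_{j+1}$. Put $\tilde\mu=e'+R\mu$. Then $[\![R\mu]\!]\le K\Lambda\sqrt\delta$, so we may assume that $|\tilde\mu(1)-1|\le\frac14$. We have
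$$\mu'=\frac{\tilde\mu}{\tilde\mu(1)},\qquad[\![\mu']\!]\le2\Lambda,\qquad\gamma'=\frac{c_\alpha(t_{j+1})}{c_\alpha(t_j)\,z\,\tilde\mu(1)}\le C_\kappa .$$
By linearity, for each source $a$,
$$\sigma'=\sigma(1)\mu'+\frac{R(\sigma-\sigma(1)\mu)}{\tilde\mu(1)}+\vartheta .$$
The term $\vartheta$ collects the mass arriving from other balls, and the initial mass of source $a$ if $s_a=t_{j+1}$. By item 2 and the boundedness of $\varphi_a$,
$$[\![\vartheta]\!]\le C_\kappa\big(\tau^3+\tau1_{\{s_a=t_{j+1}\}}\big).$$
Item 1 and (5.4) now give
$$\mathcal N'(\sigma')\le|\sigma(1)|+CK\Lambda\sqrt\delta\,[\![\sigma-\sigma(1)\mu]\!]+C_\kappa[\![\vartheta]\!]\le\mathcal N(\sigma)+C_\kappa\big(\tau^3+\tau1_{\{s_a=t_{j+1}\}}\big).\tag{5.5}$$

Now consider a particle at its birth. Its gain is $c_\alpha/\int_B\varphi_{a(\alpha)}\le C_\kappa/\tau$, where $B$ is its first ball. There are three cases.

- For $a=a(\alpha)$, we have $\sigma^a=0$.
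- For a source that started earlier, item 2 gives $[\![\sigma^a]\!]\le C_\kappa\tau^2$.
- For another source starting at the same time, $\sigma^a$ has a bounded density with respect to $e$, and its mass is $o(1)$ by Lemma 5.1(i). Hence $[\![\sigma^a]\!]=o(1)$.

There are $O(1/\tau)$ steps, and each source starts only once. Summing (5.5) therefore gives the second bound in (5.3). In particular, the hypothesis $\mathcal N\le1$ persists. So all the events $E_j$ occur with probability at least $2^{-n}$, and then (5.3) holds.

**Conclusion.** On this event, (5.2) and (5.3) give $u^a_{t_j}(\psi)=\hat f^a_{t_j}(\psi)+o(1)$ for $j<n$. Item 3, the continuity of $\hat f$ and Lemma 5.1(iii) then give
$$\operatorname{dist}(u,f)\le\eta/4+\eta/2+o(1)<\eta .$$

It remains to make the gains deterministic. By linearity, $u^a_t(\psi)$ is a polynomial in the finitely many gains. Its coefficients are bounded random functions of $t$ that do not depend on the gains. The adapted choice above is this polynomial evaluated at a random point.

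The set of gain vectors for which $\operatorname{dist}(u,f)<\eta$ is thus a random open set, and it is non-empty with positive probability. Some fixed vector of positive rationals therefore belongs to it with positive probability. ∎

### 5.4 Proofs of the theorems

In both theorems the stated set is closed and has probability one, so it contains the support. We prove the reverse inclusion.

*Proof of Theorem 1.1.* The solution has a continuous version by Lemma 2.1. Every neighbourhood of a path $f$ contains a set of the form $\{u:\operatorname{dist}(u,f)<\eta\}$, for suitable $T$, $\Psi$ and $\eta$. Apply Propositions 1.5 and 1.4 with the single source $(0,\varphi)$. ∎

*Proof of Theorem 1.2.* Replace each $F^i_t$ by the average of its translates by $(y,y)$, where $y$ has a smooth density with small support. This leaves the initial value unchanged and moves the path arbitrarily little. Afterwards, $t\mapsto F^i_t(1_Q\otimes\psi)$ is continuous for every square $Q$ and every $\psi\in C_c$. Since the support is closed, it suffices to treat such $F^i$.

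A basic neighbourhood of $(F^i)$ is given by a time $T>s_n$, a tolerance, and finitely many $\Phi\in C_c(\mathbb R^4)$. Choose a square $D$ such that all these $\Phi$ are supported in $D\times D$. Choose a non-negative $\chi\in C_c^\infty$ equal to $1$ near $D$. Given $\eta'>0$, partition $D$ into small squares $Q$, and choose $\psi_{Q,\Phi}\in C_c^\infty$ with
$$\Big|\Phi-\sum_Q1_Q\otimes\psi_{Q,\Phi}\Big|\le\eta'\,1_D\otimes\chi .\tag{5.6}$$

Apply Propositions 1.5 and 1.4 to the sources $(s_i,1_Q)$ and the targets $F^i_t(1_Q\otimes\cdot)$. Take $\Psi$ to consist of $\chi$ and all the $\psi_{Q,\Phi}$, and take $\eta$ much smaller than $\eta'$ divided by the number of squares. By (5.6), with positive probability,
$$|Z_{s_i,t}(\Phi)-F^i_t(\Phi)|\le\eta'\Big(2+2\sup_{s_i\le t\le T}F^i_t(1_D\otimes\chi)\Big)$$
for all $i$, all $\Phi$ and all rational $t\in[s_i,T]$. By continuity this holds for all $t\in[s_i,T]$. Since $\eta'$ is arbitrary, the theorem follows. ∎

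## 6 A further characterisation and open questions

Theorem 1.1 can be put in the form used by Stroock and Varadhan. Section 5 applies unchanged to the heat flow, with $W=0$. For the heat flow, a kick $1+\zeta$ is the limit of short pulses of the potential $\partial_t\log(1+\lambda(t)\zeta)$, where $\lambda$ increases smoothly from $0$ to $1$. Hence the support is also the closure of the solutions of
$$\partial_tu=\tfrac12\Delta u+Vu,\qquad u_0=\varphi,$$
with $V$ smooth and compactly supported. It does not depend on $\theta$.

The following questions remain open.

- What is the support of $(Z_{s,t})_{s\le t}$ for uniform convergence in both time variables? Our induction controls only finitely many sources at once. We expect the support to consist of all continuous families that equal the identity at $s=t$.
- How small is $\mathbb P(\operatorname{dist}(u,f)<\eta)$ as $\eta\to0$? Our choice of $N$ gives no useful rate.
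- Does $Z_{0,t}(\varphi,\psi)$ have a density that is positive on $(0,\infty)$, for non-zero $\varphi,\psi\in C_c$ with $\varphi,\psi\ge0$? Theorem 1.1 shows that its law charges every open subinterval of $(0,\infty)$.

## References

[BC] L. Bertini, N. Cancrini. The two-dimensional stochastic heat equation: renormalizing a multiplicative noise. *J. Phys. A* 31 (1998).

[BMS] V. Bally, A. Millet, M. Sanz-Solé. Approximation and support theorem in Hölder norm for parabolic stochastic partial differential equations. *Ann. Probab.* 23 (1995).

[CF] K. Chouk, P. K. Friz. Support theorem for a singular SPDE: the case of gPAM. *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018).

[CM] J. Clark, B. Mian. Continuum polymer measures corresponding to the critical 2d stochastic heat flow. arXiv, 2024.

[CSZ1] F. Caravenna, R. Sun, N. Zygouras. The critical 2d Stochastic Heat Flow. *Invent. Math.* 233 (2023).

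[CSZ2] F. Caravenna, R. Sun, N. Zygouras. Singularity and regularity of the critical 2D Stochastic Heat Flow. arXiv, 2025.

[CT] J. Clark, L.-C. Tsai. Conditional GMC within the stochastic heat flow. arXiv, 2025.

[GQT] Y. Gu, J. Quastel, L.-C. Tsai. Moments of the 2D SHE at criticality. *Probab. Math. Phys.* 2 (2021).

[GT1] Y. Gu, L.-C. Tsai. Stochastic heat flow is a black noise. arXiv, 2025.

[GT2] Y. Gu, L.-C. Tsai. Log log fluctuations of the stochastic heat flow. arXiv:2603.03246.

[HS] M. Hairer, P. Schönbauer. The support of singular stochastic partial differential equations. *Forum Math. Pi* 10 (2022).

[La] H. Lacoin. New bounds for the free energy of directed polymers in dimension 1+1 and 1+2. *Comm. Math. Phys.* 294 (2010).

[Na] M. Nakashima. An upper bound of the lower tail of the mass of balls under the critical 2d stochastic heat flow. arXiv, 2025.

[SV] D. W. Stroock, S. R. S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. *Proc. Sixth Berkeley Symp.*, vol. III (1972).

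[Ts] L.-C. Tsai. Stochastic heat flow by moments. arXiv:2410.14657.

[TY] H. Tran, Y. Yuan. A support theorem for SLE curves. arXiv:1810.10843.
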